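\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\A}{{\bf A}}
\newcommand{\B}{{\bf B}}
\newcommand{\D}{{\bf D}}
\newcommand{\F}{{\bf F}}
\newcommand{\I}{{\bf I}}
\newcommand{\R}{{\bf R}}
\newcommand{\U}{{\bf U}}
\newcommand{\V}{{\bf V}}
\newcommand{\W}{{\bf W}}
\newcommand{\X}{{\bf X}}
\newcommand{\Y}{{\bf Y}}
\newcommand{\Z}{{\bf Z}}

\title{Fast Methods for Finding the Scattering Coefficients of Quantum Graphs with Small Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

A quantum walk on a finite graph with attached runways is summarized by its frequency dependent scattering coefficients. Cottrell showed that these can be read off from a characteristic polynomial of the time step operator. Suppose the graph has $N$ edge states and can be cut apart recursively by removing $w$ states at a time. Known ways of evaluating the formula then take about $Nw^{\omega}$ operations, or else at least $N^2$, where $\omega$ is the exponent of matrix multiplication.

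In this paper the scattering matrix and the characteristic polynomial are found exactly in $\Ot(Nw^{\omega-1})$ operations, and this exponent of $w$ is proven to be optimal. A second method achieves the same bound in bit operations. It resolves the frequency response to within $1/T$ and advances any state by $T$ steps, at a cost only polylogarithmic in $T$ and in the accuracy. On planar graphs of bounded degree both methods take $N^{13/8+o(1)}$ operations.

\tableofcontents

\section{Introduction}

Quantum walks are a standard source of quantum algorithms, and many of those algorithms amount to a scattering experiment. A signal travels down a semi-infinite path (a ``runway''), enters a finite graph, and leaves along the same or another runway. The outcome is governed by the scattering coefficients of the graph, which are rational functions of the frequency. Our aim is to determine how much work it takes to find them.

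Scattering theory for discrete time walks, including the assembly of a scattering matrix from those of subgraphs, was developed in \cite{fh1,fh2}. Cottrell \cite{cottrell} expressed the coefficients through a characteristic polynomial, or equivalently a resolvent, of a finite matrix. He also showed by example how a subgraph can be ``pruned'' and replaced with its reflection coefficient. More recently, resonant scattering was studied in \cite{higuchi}, and characteristic polynomial formulas for continuous time walks were given in \cite{gerrard}. Such formulas leave us with a determinant or resolvent of size $N$, the number of states.

The cost of that last step has been studied in computer algebra. A dense matrix takes $\Ot(N^\omega)$ operations \cite{kg}, where $\Ot$ suppresses logarithmic factors. Methods of Lanczos type take about $N^2$ for a matrix with $O(N)$ nonzero entries; see \cite{wiedemann}, and \cite{reif} for matrices with small separators. Trees take $O(N\log^2N)$ \cite{furer}. The closest result to ours is Lemma 6.6 of \cite{desa}, which finds an entry of the resolvent of a $w$-quasiseparable matrix (a banded matrix, for example) in $\Ot(Nw^\omega)$ operations. Nested dissection \cite{lrt} along separators of size $w$, carried out with rational functions as entries, has the same cost. On a planar graph, where $w$ is of order $\sqrt N$, none of these is faster than $N^2$.

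Numerical methods meet the same barrier. On a graph of bounded degree it costs $NT$ to take $T$ steps, and $T$ must be of order $N$ to separate $N$ resonances. Fast eigensolvers for symmetric matrices with off-diagonal rank $w$ take $\Ot(Nw^2)$ operations \cite{vogel}.

In this paper we bring both the exact and the numerical problem down to $\Ot(Nw^{\omega-1})$. In terms of $N$ and $w$, this matches the best known bound for solving the scattering equations at a {\it single} frequency \cite{solomonik}. As far as I know, the planar case is the first subquadratic algorithm for these problems, and also for the characteristic polynomial of an ordinary planar graph.

\vspace{5mm}

In section 2 we define the width $w$ and recall how pruning works.

In section 3 we find the scattering coefficients exactly (theorems \ref{fraction} and \ref{scatter}). The method is deterministic, works over any field, and allows bound states and repeated eigenvalues.

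In section 4 we count bit operations. We approximate the frequency response, and the evolution of arbitrary states over long times (theorem \ref{signal}).

In section 5 we prove a matching lower bound for the exact problem (theorem \ref{lower}).

The appendix contains two examples.

\section{Basic Framework}

Let $G$ be a finite graph with $M$ runways and $N$ directed edge states. Each vertex maps its incoming states to its outgoing states by a unitary matrix. Runway $j$ feeds the state $|in_j\rangle$ and drains the state $|out_j\rangle$. Removing the runways leaves a time step operator $\U_0$ of norm at most 1, whose $in$ rows and $out$ columns are zero. The main result of \cite{cottrell} is that the coefficient for scattering from runway $j$ to runway $k$ is
\begin{equation}\label{S}
S_{jk}(z)=-\frac{g_{jk}(z)}{f(z)}=\langle out_k|(z\I-\U_0)^{-1}|in_j\rangle=\sum_{n\ge1}h_{jk}[n]z^{-n}.
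\end{equation}
Here $f(z)+\alpha g_{jk}(z)=\det(\U_0+\alpha|in_j\rangle\langle out_k|-z\I)$, and $h_{jk}[n]=\langle out_k|\U_0^{n-1}|in_j\rangle$ is the impulse response.

Let $\omega_0$ be the infimum of the exponents with which square matrices can be multiplied, and fix any $\omega>\omega_0$. It was recently shown that $\omega_0\le9/4$ over $\mathbb C$ \cite{openai} and over every field \cite{amanov}. We use this value only when quoting numerical exponents. The notation $\Ot$ hides fixed powers of $\log N$, and also of $\log T$ and $\log(1/\epsilon)$ when these parameters are present.

\vspace{5mm}

We will work with a general $N\times N$ matrix $\A$, whose indices we call states. Subscripts select rows and columns. Set aside a set $E$ of at most $w$ ``terminal'' states, where $1\le w\le N$. For a walk these are the $2M$ input and output states.

A {\it dissection of width} $w$ is a binary tree of depth $O(\log N)$ whose nodes, called {\it pieces}, are sets of states. The root consists of all non-terminal states. A piece $P$ with $|P|>w$ is the disjoint union of its children $P_1,P_2$ and a {\it separator} $J$, where
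$$|J|\le w,\qquad \A_{P_1P_2}=0,\qquad \A_{P_2P_1}=0.$$
A piece with $|P|\le w$ is a leaf, and for a leaf we set $J=P$ and $P_1=P_2=\emptyset$. The {\it boundary} of the root is $E$, and the boundary of a child is $\partial P_i=J\cup\partial P$.

Pieces at the same depth are disjoint, and every piece that has children contains more than $w$ states. Therefore
\begin{equation}\label{count}
|\partial P|=\Ot(w),\qquad \sum_P\left(w^\omega+|P|w^{\omega-1}\right)=\Ot(Nw^{\omega-1}).
\end{equation}

We take the dissection to be part of the input. A tree decomposition of width $\tau$ for the pattern of nonzero entries of $\A$ gives one with $w=O(1+\tau+|E|)$. If the pattern is planar and $|E|=O(\sqrt N)$, the planar separator theorem \cite{lt} gives $w=O(\sqrt N)$ in time $O(N\log N)$. The same holds for a walk on a planar graph of bounded degree with $O(\sqrt N)$ runways. To see this, assign each edge state to the vertex it points to. Then $\U_0$ only couples states assigned to equal or adjacent vertices, so a separator of $G$ gives a separator of the states.

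\vspace{5mm}

Each piece has a characteristic polynomial and a response to amplitudes on its boundary:
$$\chi_P(z)=\det(z\I-\A_{PP}),\qquad \F_P(z)=\A_{\partial P,P}(z\I-\A_{PP})^{-1}\A_{P,\partial P}.$$
For an empty piece, $\chi=1$ and $\F=0$. Pruning is the following standard use of the Schur complement.

\begin{thm}\label{prune}
Write $Q=\partial P$, $\F=\F_{P_1}+\F_{P_2}$ and ${\bf H}=z\I-\A_{JJ}-\F_{JJ}$. Then $\chi_P=\chi_{P_1}\chi_{P_2}\det{\bf H}$. Moreover, if $x=(x_J,x_Q)$ satisfies ${\bf H}x_J=(\A_{JQ}+\F_{JQ})x_Q$, then
$$\F_Px_Q=\A_{QJ}x_J+(\F x)_Q.$$
\end{thm}

{\it Proof}

Eliminating the uncoupled blocks $P_1$ and $P_2$ from $z\I-\A_{PP}$ leaves ${\bf H}$. This gives the first identity, and shows that ${\bf H}$ is invertible over the rational functions.

Now solve $(z\I-\A_{PP})x_P=\A_{PQ}x_Q$. The rows in $P_i$ give $x_{P_i}=(z\I-\A_{P_iP_i})^{-1}\A_{P_i,J\cup Q}\,x$, so together the children return $\F x$ to $J\cup Q$. The rows in $J$ then become the stated equation, which determines $x_J$. Finally, $\F_Px_Q=\A_{QP}x_P=\A_{QJ}x_J+(\F x)_Q$.

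$\square$

\section{Exact Scattering Coefficients}

Written out entry by entry, $\F_P$ consists of about $w^2$ rational functions of degree up to $|P|$. For a planar graph that is already $N^2$ coefficients, so we must avoid ever writing it out.

A {\it compact fraction} for $P$ is a pair of square polynomial matrices $\D_P,\R_P$ such that $\D_P$ is nonsingular,
$$\F_P=\R_P\D_P^{-1},$$
and the column degrees of the stacked matrix $\binom{\D_P}{\R_P}$ sum to at most $|P|$. Such fractions are classical in systems theory \cite{kailath}, and their low degree is what drives block Krylov algorithms \cite{kv}. Our task is to prune without leaving this form.

We need three known results about polynomial matrices. Let $s_1,\ldots,s_n$ be nonnegative integers with sum $\xi$. The $s$-degree of a polynomial column $v$ is $\max_i(\deg v_i+s_i)$. Each of the following can be done deterministically, over any field, in $\Ot(n^\omega+\xi n^{\omega-1})$ operations.

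\begin{itemize}
\item[(K)] Given a matrix with $n$ columns of degrees at most $s_1,\ldots,s_n$, and between $n/2$ and $n$ rows, find a basis $\Z$ of its polynomial right kernel whose $s$-degrees sum to at most $\xi$ \cite[Thms.~3.4, 4.1]{zls}.
\item[(M)] Given also a matrix ${\bf L}$ with $n$ columns obeying the same degree bounds, and with as many rows as $\Z$ has columns, find ${\bf L}\Z$ \cite[Thm.~3.7]{zls}.
\item[(D)] Find the determinant of a nonsingular $n\times n$ matrix whose column degrees sum to at most $\xi$ \cite[Thm.~1.1]{lnz}.
\end{itemize}

Results (K) and (M) are restated in \cite{lnz}, where they are used for block elimination in dense matrices. We borrow that idea.

\begin{thm}[The Fraction Theorem]\label{fraction}
Let $\A$ be a matrix over any field, with a dissection of width $w$. The polynomials $\chi_P$ and compact fractions for all of the pieces can be found deterministically in a total of $\Ot(Nw^{\omega-1})$ field operations. In particular (taking $E=\emptyset$), so can the characteristic polynomial of $\A$.
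\end{thm}

{\it Proof}

We work up from the leaves, using $\D=\I$ and $\R=0$ for an empty piece. Suppose the children of $P$ have compact fractions $(\D_1,\R_1)$ and $(\D_2,\R_2)$. Their rows are indexed by $J\cup Q$. Form
$${\bf K}=\begin{pmatrix}\D_1&0&-\I\\0&\D_2&-\I\\-(\R_1)_J&-(\R_2)_J&(z\I-\A)_{J,J\cup Q}\end{pmatrix},$$
which acts on vectors $(v_1,v_2,x)$ with $x=(x_J,x_Q)$. It has $n=3|J\cup Q|$ columns and $n-|Q|\ge2n/3$ rows.

Let ${\bf K}'$ be the square matrix left after deleting the columns belonging to $x_Q$. The Schur complement of $\D_1\oplus\D_2$ in ${\bf K}'$ is ${\bf H}$. So ${\bf K}'$ is nonsingular, and by theorem \ref{prune}
\begin{equation}\label{chi}
\chi_P=\chi_{P_1}\chi_{P_2}\frac{\det{\bf K}'}{\det\D_1\det\D_2}.
\end{equation}
It also follows that the kernel of ${\bf K}$ has rank $|Q|$, and that a kernel vector with $x_Q=0$ is zero. Hence, if $\Z$ is a kernel basis, the block $\D_P$ formed by its $x_Q$ rows is square and nonsingular. Define
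$$\R_P={\bf L}\Z,\qquad {\bf L}=\begin{pmatrix}(\R_1)_Q&(\R_2)_Q&\A_{QJ}&0\end{pmatrix}.$$

For a kernel vector, the first two block rows of ${\bf K}$ say that $x=\D_iv_i$, so $\R_iv_i=\F_{P_i}x$. The third then says that ${\bf H}x_J=(\A_{JQ}+\F_{JQ})x_Q$. By theorem \ref{prune}, ${\bf L}$ sends this vector to $\F_Px_Q$. Applying this to each column of $\Z$ gives $\R_P=\F_P\D_P$.

It remains to control the degrees. On the coordinates of $v_i$, let $s$ be the column degrees of $\binom{\D_i}{\R_i}$. Let $s=1$ on $x_J$ and $s=0$ on $x_Q$. Then $s$ bounds the column degrees of both ${\bf K}$ and ${\bf L}$, and
$$\xi\le|P_1|+|P_2|+|J|=|P|.$$
Choose $\Z$ by (K). The degree of each column of $\binom{\D_P}{\R_P}$ is at most the $s$-degree of the corresponding column of $\Z$. These sum to at most $|P|$, so the new fraction is compact.

The piece $P$ needs one use of (K), one of (M), three of (D), and the arithmetic in eq.~\ref{chi} on polynomials of degree $O(|P|)$. Since $n=\Ot(w)$, the cost is $\Ot(w^\omega+|P|w^{\omega-1})$. The total is given by eq.~\ref{count}.

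$\square$

\subsection{Particulars for Quantum Walks}

\begin{thm}\label{scatter}
Suppose $\U_0$ has a dissection of width $w\ge2M$. In $\Ot(Nw^{\omega-1})$ operations we can find $f(z)$ and polynomial matrices $\D,\R$ of size $2M$, with column degrees summing to at most $N$, such that for all $j$ and $k$
$$S_{jk}(z)=z^{-2}\langle out_k|\left((\U_0)_{EE}+\R\D^{-1}\right)|in_j\rangle.$$
For any one pair $j,k$, a further $\Ot(NM^{\omega-1}+T)$ operations give $g_{jk}(z)$, the coefficient $S_{jk}(z)$ in lowest terms, and $h_{jk}[1],\ldots,h_{jk}[T]$.
\end{thm}

{\it Proof}

Apply theorem \ref{fraction} to $\U_0$, and let $P$ be the root. The $in$ rows and $out$ columns of $\U_0$ vanish, so $f=(-1)^Nz^{2M}\chi_P$. In the solution of $(z\I-\U_0)x=|in_j\rangle$, the input states carry $z^{-1}|in_j\rangle$. The output rows then give
$$z\langle out_k|x\rangle=z^{-1}\langle out_k|\left((\U_0)_{EE}+\F_P\right)|in_j\rangle,$$
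which is the stated formula. To extract one entry, apply (D) to $\D$ and to the left side of
$$\det\begin{pmatrix}\D&|in_j\rangle\\ \langle out_k|\R&1\end{pmatrix}=\det\D\cdot\left(1-\langle out_k|\F_P|in_j\rangle\right).$$
This determinant is nonzero because $\F_P$ vanishes at infinity. What remains is scalar polynomial arithmetic, a gcd, and a power series division, all of which take nearly linear time \cite{gg}.

$\square$

\vspace{5mm}

For a planar graph of bounded degree with $O(\sqrt N)$ runways, the cost is $\Ot(N^{(\omega+1)/2})$, which can be taken to be $N^{13/8+o(1)}$. The same bound holds for the characteristic polynomial of a weighted planar graph of any degree, and therefore for the polynomials in the continuous time formulas of \cite{gerrard}. The gain over $N^2$ depends on fast matrix multiplication, but Strassen's exponent already gives $O(N^{1.91})$.

\section{Arbitrary Signals at Finite Precision}

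The coefficients of $f(z)$ can have on the order of $N$ digits, so the last section does not give a subquadratic number of {\it bit} operations. For that we need a different way to store a piece. We will divide the unit circle into about $|P|/w$ arcs, and on each arc replace $P$ by a system with only $\Ot(w)$ states.

Several ingredients are borrowed. Projecting substructures onto a few modes, level by level, is the idea of multilevel substructuring \cite{amls}. Gramians restricted to a band of frequencies come from \cite{gj}. Narrowing the band as the region grows is the pattern of butterfly algorithms \cite{mb}. What we add is a bound on the number of modes that holds for every contraction, and with it a worst case running time.

\vspace{5mm}

In this section $\U$ is any complex matrix with $\|\U\|\le1$ and a dissection of width $w$. The terminal states are moved into the root and its separator, so the root contains every state and has no boundary. We are given $N\times m$ matrices $\Psi$ and $\Theta$ of norm at most 1, where $1\le m\le w$. Their columns are the initial states and the states to be observed. We assume that all entries can be read to $\Ot(1)$ bits. Fix $T\ge2$ and $0<\epsilon<1/2$, and define
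$$\rho=1-\frac1T,\qquad \A=\rho\U.$$
For each piece, and for $z=e^{i\theta}$, let
$$\B_P=\begin{pmatrix}\A_{P,\partial P}&\Psi_P\end{pmatrix},\qquad {\bf C}_P=\begin{pmatrix}\A_{\partial P,P}\\ (\Theta_P)^\dagger\end{pmatrix},\qquad \X_P(z)=(z\I-\A_{PP})^{-1}\B_P.$$
Then $\|\B_P\|\le2$ and $\|\X_P\|\le2T$. For the root set $b_P=m$. For all other pieces set $b_P=b$, where $b=\Ot(w)$ is a common bound on the number of columns of $\B_P$, chosen with $b\ge w$.

An {\it arc of level} $t$ is one of the $2^t$ half-open arcs of length $\ell=2\pi2^{-t}$ obtained by repeatedly halving the circle. For a matrix function on an arc $\Delta$, write
$$\|\Y\|_\Delta^2=\frac1{2\pi}\int_\Delta\|\Y(e^{i\theta})\|_F^2\,d\theta,$$
where $\|\cdot\|_F$ is the Frobenius norm. If a subspace of $\mathbb C^P$ has orthogonal projection $\Pi$, its {\it error} on $\Delta$ is $\|(\I-\Pi)\X_P\|_\Delta$.

\subsection{Particulars for a Single Arc}

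The first theorem says that the states of a piece are shared out among the arcs.

\begin{thm}\label{modes}
There are integers $k_P(\Delta)\ge0$ that sum to at most $3|P|$ over the arcs of any one level, vanish when $\ell\le1/T$, and have the following property. For every $q\ge1$, some subspace of dimension at most $k_P(\Delta)+qb_P$ has error at most $12NT^2(2/3)^q$ on $\Delta$.
\end{thm}

{\it Proof}

Drop the subscripts $P$, and let $c$ be the midpoint of $\Delta$. If $\ell\le1/T$, expand
$$\X(z)=\sum_{j\ge0}(c-z)^j(c\I-\A)^{-j-1}\B.$$
The $j$th term has norm at most $2T2^{-j}$. So the columns of the first $q$ coefficients span a subspace with error at most $4\sqrt NT2^{-q}$.

For longer arcs we change coordinates so that $\A$ differs from a unitary matrix only in the directions of $\B$. The Gramian
\begin{equation}\label{gram}
\Gamma=\sum_{n\ge0}\A^n\B\B^\dagger(\A^\dagger)^n=\frac1{2\pi}\int_0^{2\pi}\X\X^\dagger d\theta
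\end{equation}
satisfies $\Gamma=\A\Gamma\A^\dagger+\B\B^\dagger$ and $\|\Gamma\|\le4T$. Its range is invariant under $\A$ and contains the range of $\B$. Restricting to it, we may assume that $\Gamma$ is invertible. Put
$$\A'=\Gamma^{-1/2}\A\Gamma^{1/2},\qquad \B'=\Gamma^{-1/2}\B,\qquad \X'=\Gamma^{-1/2}\X=(z\I-\A')^{-1}\B'.$$
Then $\A'\A'^\dagger+\B'\B'^\dagger=\I$, and $\|\X'\|_\Delta\le\sqrt N$ by eq.~\ref{gram}.

The polar decomposition is $\A'=\Sigma\V$, where $\V$ is unitary and $\Sigma=(\I-\B'\B'^\dagger)^{1/2}$. Since $\I-\Sigma=\B'\B'^\dagger(\I+\Sigma)^{-1}$, we have $\A'=\V-\B'{\bf L}$, where ${\bf L}=\B'^\dagger(\I+\Sigma)^{-1}\V$ has norm at most 1. Therefore
\begin{equation}\label{closed}
(z\I-\V)\X'=\B'(\I-{\bf L}\X'),\qquad \|\B'(\I-{\bf L}\X')\|_\Delta\le2\sqrt N.
\end{equation}

Let $k_P(\Delta)$ count the eigenvalues of $\V$ that lie in $\Delta$ or in an adjacent arc of the same level. The matrix $\V$ does not depend on $\Delta$, so each eigenvalue is counted at most three times per level.

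Let $\Pi$ project onto the remaining eigenvectors. Their eigenvalues are at distance at least $3\ell/\pi$ from $c$, while $|z-c|\le\ell/2$. So on the range of $\Pi$ the series
$$(z\I-\V)^{-1}=\sum_{j\ge0}(c-z)^j(c\I-\V)^{-j-1}$$
converges, and its remainder after $q$ terms has norm at most
$$\frac{\pi}{3\ell}\cdot\frac{(\pi/6)^q}{1-\pi/6}\le3T(2/3)^q.$$
Take the span of the counted eigenvectors and of the columns of $(c\I-\V)^{-j}\Pi\B'$ for $1\le j\le q$. By eq.~\ref{closed}, $\X'$ is within $6\sqrt NT(2/3)^q$, in the norm $\|\cdot\|_\Delta$, of a function whose columns lie in this span. Multiplying by $\Gamma^{1/2}$, which has norm at most $2\sqrt T$, gives the required subspace.

$\square$

\vspace{5mm}

The algorithm will not need to compute $k_P(\Delta)$ or $\Gamma^{-1/2}$. It works with {\it models}. A model of $P$ is given by a matrix $\W$ with orthonormal columns in $\mathbb C^P$, and consists of
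$$\hat\A=\W^\dagger\A_{PP}\W,\qquad \hat\B=\W^\dagger\B_P,\qquad \hat{\bf C}={\bf C}_P\W.$$
Its {\it size} is the number of columns of $\W$, and its error is that of the range of $\W$. We write $\hat\X=(z\I-\hat\A)^{-1}\hat\B$. Every model has $\|\hat\A\|\le\rho$, so its resolvent has norm at most $T$ on the circle. The matrix $\W$ itself is never formed.

\begin{thm}\label{merge}
(i) A model with error at most $\delta$ on $\Delta$ satisfies $\|\X_P-\W\hat\X\|_\Delta\le2T\delta$.

(ii) If models $\W_1,\W_2$ of the children of $P$ have error at most $\delta$ on $\Delta$, then the ``merged'' model $\W_1\oplus\W_2\oplus\I_J$ of $P$ has error at most $6T\delta$. Its matrices are obtained by copying blocks from the two models and from the input.
\end{thm}

{\it Proof}

Part (i) is the usual Galerkin estimate. Multiplying $(z\I-\A_{PP})\X_P=\B_P$ by $\W^\dagger$ gives
$$\W^\dagger\X_P-\hat\X=(z\I-\hat\A)^{-1}\W^\dagger\A_{PP}(\I-\W\W^\dagger)\X_P,$$
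and so $\|\X_P-\W\hat\X\|_\Delta\le\delta+T\delta$.

For part (ii), the rows $P_i$ of the same equation give
$$(\X_P)_{P_i}=\X_{P_i}\begin{pmatrix}(\X_P)_J\\ \I\end{pmatrix}.$$
The last factor has norm at most $3T$. So each child contributes at most $3T\delta$ to the error, and $J$ contributes nothing. The blocks $\W_i^\dagger\A_{P_iJ}$ and $\W_i^\dagger(\B_P)_{P_i}$ are the columns of $\hat\B_i$, and the corresponding output blocks are the rows of $\hat{\bf C}_i$. Every other block is $\hat\A_i$, zero, or a block of $\A$, $\Psi$ or $\Theta^\dagger$.

$\square$

\vspace{5mm}

Sampling an arc finely enough to see every resonance would cost a factor of $T$. The next theorem lets us integrate without sampling.

\begin{thm}\label{integral}
For a model of size $d$ and $1\le n\le T+1$, the matrices
$$\Phi_n=\frac1{2\pi}\int_\Delta z^n(z\I-\hat\A)^{-1}d\theta,\qquad \Gamma_\Delta=\frac1{2\pi}\int_\Delta\hat\X\hat\X^\dagger d\theta$$
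can be found to within $2^{-p}$ in $(d+b_P)^\omega\,{\rm poly}(p,\log NT)$ bit operations. It is enough to know $\hat\A$ and $\hat\B$ to within $2^{-p}T^{-O(1)}$ in norm.
\end{thm}

{\it Proof}

By the resolvent identity, changing $\hat\A$ and $\hat\B$ by $u\le1/(2T)$ changes both integrals by $O(T^3u)$. So we may treat the stored matrices as exact, with $\|\hat\A\|\le1-1/(2T)$.

Let the arc run from $z_-$ to $z_+$. Expanding the resolvent gives
$$\Phi_n=\sum_{k\ge0}c_{n-1-k}\hat\A^k,\qquad c_0=\frac{\ell}{2\pi},\qquad c_r=\frac{z_+^r-z_-^r}{2\pi ir}\quad(r\ne0).$$
The terms beyond $k_{\max}=O(T(p+\log T))$ are negligible. It is therefore enough to sum $\Y^k/(k-n+1)$ over $k\ne n-1$, up to at least $k_{\max}$, for $\Y=\hat\A/z_\pm$.

Cut this range into runs. The run starting at $k_0$ has length $2^j$, where $r=k_0-n+1$ and $j$ is the largest integer with $2^j-1\le|r|/2$. No run contains $n-1$, and since $2^j>|r|/4$ there are $O(\log k_{\max})$ runs. The sum over a run is
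$$\sum_{t<2^j}\frac{\Y^{k_0+t}}{r+t}=\frac{\Y^{k_0}}{r}\sum_{a\ge0}(-r)^{-a}{\bf M}_{j,a},\qquad {\bf M}_{j,a}=\sum_{t<2^j}t^a\Y^t.$$
Because $t\le|r|/2$, only $O(p+\log k_{\max})$ values of $a$ are needed. Powers of $\Y$ are found by repeated squaring, and the moments by
$${\bf M}_{j+1,a}={\bf M}_{j,a}+\Y^{2^j}\sum_{a'\le a}\binom a{a'}2^{j(a-a')}{\bf M}_{j,a'}.$$

Next let $\hat\Gamma$ be the Gramian of the model, as in eq.~\ref{gram}. The sums $\hat\Gamma_j$ of its first $2^j$ terms obey $\hat\Gamma_{j+1}=\hat\Gamma_j+\hat\A^{2^j}\hat\Gamma_j(\hat\A^\dagger)^{2^j}$, so $O(\log k_{\max})$ steps suffice to find it. With ${\bf G}=z(z\I-\hat\A)^{-1}$ we have
$$\hat\X\hat\X^\dagger={\bf G}\hat\Gamma+\hat\Gamma{\bf G}^\dagger-\hat\Gamma.$$
Indeed, multiplying by $z\I-\hat\A$ on the left and by its adjoint on the right turns this into $\hat\B\hat\B^\dagger=\hat\Gamma-\hat\A\hat\Gamma\hat\A^\dagger$. Integrating, as in \cite{gj}, gives
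$$\Gamma_\Delta=\Phi_1\hat\Gamma+\hat\Gamma\Phi_1^\dagger-\frac\ell{2\pi}\hat\Gamma.$$

The whole calculation consists of ${\rm poly}(p,\log T)$ sums and products of matrices and scalars, each of norm at most $2^{{\rm poly}(p,\log T)}$. Rounding errors therefore grow by at most a factor of that same form, and fixed point arithmetic with ${\rm poly}(p,\log NT)$ bits suffices. Each product is computed exactly by fast integer matrix multiplication and then rounded.

$\square$

\vspace{5mm}

To shrink a model we use fast Hermitian diagonalization \cite{banks,shah}. Given a Hermitian $d\times d$ matrix ${\bf H}$ and $u>0$, this randomized algorithm uses $d^\omega{\rm polylog}(d/u)$ bit operations. With probability at least $1/2$ it returns a real diagonal $\Lambda$ and a matrix within $u$ of a unitary ${\bf O}$, such that $\|{\bf H}-{\bf O}\Lambda{\bf O}^\dagger\|\le u\|{\bf H}\|$. Success can be checked with a few matrix products, at the price of a factor $d^{O(1)}$ in $u$, so we repeat until it succeeds.

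\begin{thm}\label{compress}
Suppose a model $\W$ has error at most $\delta$ on $\Delta$, and so does some subspace of dimension $r$. Let $\sigma=3T\delta$ and suppose that $\|\Gamma_\Delta-{\bf O}\Lambda{\bf O}^\dagger\|\le\sigma^2$. Let $\V$ consist of those columns of ${\bf O}$ for which $\Lambda_{ii}>2\sigma^2$. Then the ``compressed'' model $\W\V$ has size at most $r$ and error at most $8NT\delta$.
\end{thm}

{\it Proof}

Let $\Pi$ project onto the given subspace. By theorem \ref{merge}(i),
$$\|\hat\X-\W^\dagger\Pi\X_P\|_\Delta\le2T\delta+\delta\le\sigma.$$
So $v^\dagger\Gamma_\Delta v\le\sigma^2$ for every unit vector $v$ orthogonal to the range of $\W^\dagger\Pi$. By the min-max principle, at most $r$ entries of $\Lambda$ exceed $2\sigma^2$.

Each discarded column $v$ has $v^\dagger\Gamma_\Delta v\le3\sigma^2$, and there are at most $N$ of them. Hence $\|(\I-\V\V^\dagger)\hat\X\|_\Delta\le\sqrt{3N}\sigma$, and
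$$\|\X_P-\W\V\V^\dagger\hat\X\|_\Delta\le2T\delta+\sqrt{3N}\sigma\le8NT\delta.$$

$\square$

\subsection{Arbitrary Signals for the Whole Graph}

\begin{thm}[The Signal Theorem]\label{signal}
With an expected $\Ot(Nw^{\omega-1})$ bit operations we can find both of the following.

(a) A partition of the unit circle into $\Ot(N/m)$ arcs and, for each arc, matrices of size $\Ot(m)$ such that
$$\left\|\Theta^\dagger(z\I-\rho\U)^{-1}\Psi-\hat{\bf C}(z\I-\hat\A)^{-1}\hat\B\right\|\le\epsilon$$
at every point of the arc.

(b) For any one given $n$ with $0\le n\le T$, the matrix $\U^n\Psi$ to within $\epsilon$ in norm.
\end{thm}

{\it Proof}

{\it The algorithm.} Let $\gamma_{\max}=O(\log NT)$ be the depth of the dissection plus $\lceil\log_2(2\pi T)\rceil+1$. Set
$$\kappa=48NT^2,\qquad \delta_\gamma=\kappa^{\gamma-\gamma_{\max}}\left(\frac{\epsilon}{NT}\right)^7.$$
Let $q$ be the least positive integer with $12NT^2(2/3)^q\le\delta_0$. Then $q=\Ot(1)$.

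Working up from the leaves, we give each piece a partition of the circle with one model per arc. An empty piece gets the whole circle and the empty model. Any other piece $P$ is treated in two steps.
\begin{enumerate}
\item On each arc of the common refinement of the children's partitions, merge their models and compress the result.
\item While some arc has a model of size greater than $2qb_P$, split that arc in half and compress its model on each half.
\end{enumerate}
Define the {\it generation} $\gamma$ of a model to be one plus the height of its piece plus the level of its arc. A model of generation $\gamma$ is produced by compressing with $\delta=6T\delta_{\gamma-1}$.

\vspace{3mm}

{\it Errors and sizes.} We claim that a compressed model of generation $\gamma$ has error at most $\delta_\gamma$ and size at most $k_P(\Delta)+qb_P$. It is built from models of smaller generation on arcs containing $\Delta$. By induction and theorem \ref{merge}(ii), its error before compression is at most $6T\delta_{\gamma-1}$. Theorem \ref{modes} provides a subspace of dimension at most $k_P(\Delta)+qb_P$ with error at most $\delta_0$. The claim now follows from theorem \ref{compress}.

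In particular, an arc is split only if $k_P(\Delta)>qb_P$. Arcs of length at most $1/T$ are never split, so the algorithm stops and $\gamma\le\gamma_{\max}$ throughout.

\vspace{3mm}

{\it Rounding.} The argument above concerns the exact models, defined by the exact unitaries ${\bf O}$. What we store is each $\V$ to within $u$, and rounded values of $\V^\dagger\hat\A\V$, $\V^\dagger\hat\B$ and $\hat{\bf C}\V$. All of these matrices have norm at most 2. So one generation changes a discrepancy $e$ between the stored and exact matrices into $O(e+Nu)$, and the discrepancy never exceeds $(NT)^{O(1)}u$. Taking $u=\delta_0^2(NT)^{-C}$ for a large constant $C$, theorem \ref{integral} and the diagonalization then meet the hypothesis of theorem \ref{compress} at every step. Since $\log(1/u)=\Ot(1)$, compressing a model of size $d$ costs $\Ot((d+b_P)^\omega)$ expected bit operations.

\vspace{3mm}

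{\it Cost.} A merged model has size at most $4qb+2w=\Ot(w)$, and compression never increases the size. If an arc is split, the size $d$ of its model satisfies $b_P\le d\le2k_P(\Delta)$. The split therefore costs $\Ot(d^\omega)=\Ot(w^{\omega-1}k_P(\Delta))$. Summing over the $O(\log T)$ levels, the splits at $P$ cost $\Ot(|P|w^{\omega-1})$, and there are $\Ot(|P|/b_P)$ of them.

The number of arcs in step 1 is at most one plus the number of splits made strictly below $P$, which is $1+\Ot(|P|/w)$. Each of these arcs costs $\Ot(w^\omega)$. So the piece $P$ costs $\Ot(w^\omega+|P|w^{\omega-1})$, and eq.~\ref{count} gives the total.

\vspace{3mm}

{\it Part (a).} The root ends with $\Ot(N/m)$ arcs, each longer than $1/(2T)$, and with models of size at most $2qm$. At the root $\X=(z\I-\A)^{-1}\Psi$. On one of these arcs let $e(\theta)=\|\X-\W\hat\X\|_F$. By theorem \ref{merge}(i), $\|e\|_\Delta\le2T(\epsilon/NT)^7$.

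The function $e$ has Lipschitz constant at most $2\sqrt NT^2$. If it exceeded $\epsilon/8$ anywhere, it would exceed $\epsilon/16$ on a subarc of length $\epsilon/(32\sqrt NT^2)$, contradicting the bound on $\|e\|_\Delta$. So $e\le\epsilon/8$ everywhere. Multiplying by $\Theta^\dagger$, and allowing for the rounding above, gives (a).

\vspace{3mm}

{\it Part (b).} We have $\A^n\Psi=\frac1{2\pi}\int_0^{2\pi}z^{n+1}\X\,d\theta$ and $\rho^{-n}\le4$. So $\U^n\Psi$ is within $\epsilon/2$ of
\begin{equation}\label{sum}
\sum_\Delta\W_\Delta\Y_\Delta,\qquad \Y_\Delta=\rho^{-n}\Phi_{n+1}\hat\B,
\end{equation}
where the sum runs over the final models of the root. Theorem \ref{integral} gives all of the $\Y_\Delta$ in $\Ot(Nm^{\omega-1})$ bit operations.

To evaluate eq.~\ref{sum}, attach $\Y_\Delta$ to each of these models and a zero matrix to every other compressed model. Then visit the models in the reverse of the order in which they were made. Suppose the current model carries $\Y$. If it came from a split, it has the form $\W\V$, and we add $\V\Y$ to the matrix attached to $\W$. If it came from a merge, it has the form $(\W_1\oplus\W_2\oplus\I_J)\V$. In that case we add the three blocks of $\V\Y$ to the matrix attached to $\W_1$, the matrix attached to $\W_2$, and the rows $J$ of the answer.

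Each step preserves the answer plus the sum of $\W\Y$ over the unvisited models, and its cost is within that of the corresponding compression. The sum of the Frobenius norms of the attached matrices grows by at most $\sqrt2$ per level of the dissection. So the total rounding error is $(NT)^{O(1)}u$, which is less than $\epsilon/2$.

$\square$

\vspace{5mm}

For a walk, take $\U=\U_0$ and let the columns of $\Psi$ and $\Theta$ be the input and output states. By eq.~\ref{S}, the entries of the function in (a) are $\rho^{-1}S_{jk}(z/\rho)$. This is the frequency response with the impulse response damped on the time scale $T$, that is, at resolution $1/T$. Once the models have been found, the whole scattering matrix at any one frequency costs only $\Ot(M^\omega)$ bit operations.

The damping does hide resonances much narrower than $1/T$, which are the ones found to be hard to detect in \cite[\S3]{cottrell}. But $T$ enters the cost only through its logarithm, so it can be any fixed power of $N$ without changing the bound.

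\section{A Lower Bound}

We now return to exact arithmetic. An algorithm here is an algebraic computation tree. It receives the real and imaginary parts of the vertex unitaries, and may use real constants, the four arithmetic operations, and comparisons. It may be tailored to the graph.

We use three facts from \cite[Chs.~7, 14, 15]{bcs}. In them a multiplication is counted only when neither factor is a constant.
\begin{itemize}
\item If a polynomial can be computed with $L$ multiplications, then all of its first partial derivatives can be computed with $3L$ (Baur and Strassen \cite{bs}).
\item A bilinear map that can be computed with $L$ multiplications has tensor rank at most $2L$.
\item For $d\ge2$, the rank of $r$ independent products of $d\times d$ matrices is at least $rd^{\omega_0}$ (Sch\"onhage \cite{schonhage}).
\end{itemize}
Differentiating a coefficient of the characteristic polynomial to obtain matrix products is the method of \cite{bs}. Here it has to be adapted to unitary inputs and to a single scattering coefficient.

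\begin{thm}\label{lower}
For all $r\ge1$ and $d\ge2$ there is a graph with one runway, $N=\Theta(rd)$ edge states and a dissection of width $w=12d$, on which every algorithm that finds $S(z)$ in lowest terms needs $\Omega(Nw^{\omega_0-1})$ operations in the worst case.
\end{thm}

{\it Proof}

Take $r$ triples of vertices $a_i,b_i,c_i$. Join each pair within a triple by $d$ paths of length two, and join $c_i$ to $a_{i+1}$ by one such path. Attach the runway to $a_1$ by one further edge. Each triple accounts for $12d$ states, and the paths between triples serve as separators. Let the midpoint of every path transmit perfectly. The unitaries $\V_v$ at the other $3r$ vertices range over a product $\mathcal M$ of unitary groups.

Every vertex has equal in-degree and out-degree, so there is an Euler trail from $|in\rangle$ to $|out\rangle$ that uses every state and passes straight through the midpoints. If the $\V_v$ are the permutations that follow this trail, then $S(z)=z^{-N}$. The Hankel matrix $\left(\langle out|\U_0^{j+k}|in\rangle\right)_{0\le j,k<N}$ is nonsingular at this point of $\mathcal M$, and hence in a neighborhood of it. Throughout that neighborhood $S$ has degree $N$, so its monic denominator is $\det(z\I-\U_0)$.

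Suppose the algorithm uses at most $L$ operations. Its finitely many branches are taken on semialgebraic sets, so one branch is taken on a nonempty open subset of the neighborhood. On that subset the algorithm is a fixed sequence of arithmetic operations. By Newton's identities, $O(1)$ further operations give $t={\rm tr}\,\U_0^6$.

A closed walk of six steps goes once around one triple. Therefore
$$t=6\sum_{i=1}^r\left({\rm tr}(\Z_i\Y_i\X_i)+{\rm tr}(\Y_i'\Z_i'\X_i')\right).$$
Here $\X_i,\Y_i,\Z_i$ are the $d\times d$ blocks of $\V_{a_i},\V_{b_i},\V_{c_i}$ that pass amplitude around the triple in the direction $a_i\to b_i\to c_i\to a_i$. The primed blocks, which are disjoint from these, belong to the opposite direction. So $t$ is trilinear in the three families of vertex matrices.

Fix a point $(\V_v)$ of the open subset. Run the same operations on $\V_v\exp(\varepsilon_j\xi_v)$, where $\xi_v$ is anti-Hermitian and $j=1,2,3$ for vertices of type $a,b,c$. Keep Taylor expansions modulo $\varepsilon_1^2,\varepsilon_2^2,\varepsilon_3^2$. The inputs become $\V_v+\varepsilon_j\V_v\xi_v$, and forming them takes no counted multiplications. Each operation becomes $O(1)$ operations on Taylor coefficients, and the only divisions are by nonzero constants. The coefficient of $\varepsilon_1\varepsilon_2\varepsilon_3$ in the result is the form $t$ evaluated at the matrices $\V_v\xi_v$.

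This is a polynomial identity in the real coordinates of the $\xi_v$, so it also holds for complex coordinates. Anti-Hermitian matrices span all matrices over $\mathbb C$. After a linear substitution, which is free, we have therefore computed $t$ at arbitrary complex matrices with $O(L)$ multiplications.

Set every block other than $\X_i,\Y_i,\Z_i$ to zero, and differentiate with respect to the entries of the $\Z_i$. This gives all $r$ products $\Y_i\X_i$ with $O(L)$ multiplications. By the facts above, $L=\Omega(rd^{\omega_0})=\Omega(Nw^{\omega_0-1})$.

$\square$

\vspace{5mm}

Theorem \ref{scatter} holds for every $\omega>\omega_0$, so its exponent of $w$ is the best possible, whatever the value of $\omega_0$ turns out to be. The graphs used here have vertices of degree $\Theta(w)$. The theorem does not show that the planar exponent is optimal, and it does not apply to the approximate problem of section 4.

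\appendix

\section{Appendix}

The first example is small enough to check by hand. The second compares the costs on a lattice.

\subsection{Example: The Bolo Graph}

This graph is taken from \cite{cottrell}. State 1 is the input, state 5 is the output, and
$$\U_0=\frac13\begin{pmatrix}0&0&0&0&0\\0&0&0&-3&0\\2&2&-1&0&0\\2&-1&2&0&0\\-1&2&2&0&0\end{pmatrix}.$$
Split the root $P=\{2,3,4\}$ into $J=\{2,4\}$, $P_1=\{3\}$ and $P_2=\emptyset$. Then $\chi_{P_1}=z+\frac13$, and theorem \ref{prune} gives
$${\bf H}=\begin{pmatrix}z&1\\ \frac{z-1}{3z+1}&z\end{pmatrix},\qquad \chi_P=\frac13(z+1)(3z^2-2z+1).$$
The kernel of ${\bf K}$ has rank two. It has a basis whose coordinates $(x_1,x_2,x_4,x_5)$ are
$$(3z^2-2z+1,\,-2,\,2z,\,0)\qquad{\rm and}\qquad(0,0,0,1).$$
For the first vector the pruned state has amplitude $x_3=2z-2$, so the piece sends $\frac23(x_2+x_3)=\frac43(z-2)$ to the output. Thus
$$\D=\begin{pmatrix}3z^2-2z+1&0\\0&1\end{pmatrix},\qquad \R=\begin{pmatrix}0&0\\ \frac43(z-2)&0\end{pmatrix},$$
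and theorem \ref{scatter} gives
$$S(z)=\frac1{z^2}\left(-\frac13+\frac{4(z-2)}{3(3z^2-2z+1)}\right)=-\frac{z^2-2z+3}{z^2(3z^2-2z+1)},$$
in agreement with \cite{cottrell}. The column degrees sum to 2 although $|P|=3$. The difference is the bound state at $z=-1$, which drops out of the fraction but is kept in $\chi_P$.

\subsection{Example: A Disordered Square Lattice}

Take an $L\times L$ lattice with an arbitrary unitary at each vertex and with $O(L)$ runways. Then $N=\Theta(L^2)$, and cutting along rows and columns gives $w=O(L)$.

The response of half of the lattice has on the order of $L^2$ entries, with degrees up to order $L^2$. Ordinary pruning may therefore have to store $L^4$ coefficients. A compact fraction has $\Ot(L^3)$ coefficients and is found in $\Ot(L^{\omega+1})$ operations.

Advancing a state by $T$ steps, one step at a time, costs $L^2T$. This is $L^4$ when $T=L^2$, and $L^6$ when $T=L^4$. Repeated squaring costs $\Ot(L^{2\omega})$, which is at least $L^4$. For either value of $T$, and accuracy any fixed inverse power of $L$, theorem \ref{signal} finds the entire final state in $L^{13/4+o(1)}$ bit operations.

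\end{document}
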